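\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\fs}{{\mathfrak s}}
\newcommand{\fsl}{{\mathfrak{sl}}}
\newcommand{\fgl}{{\mathfrak{gl}}}
\newcommand{\bbC}{{\mathbb C}}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\F}{{\mathrm F}}
\newcommand{\K}{{\mathrm K}}
\newcommand{\Sch}{{\mathrm S}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\col}[1]{\langle #1\rangle}
\newcommand{\iv}[1]{[\![#1]\!]}

\begin{document}
\title[All principal sl(2)-types]{All $\fsl(2)$-types in $\fsl(n)$-representations\\ with respect to a principal embedding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
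Let $\fs$ be a principal $\fsl_2$-subalgebra of $\fsl_n$, where $n\geq3$. Lhou and Willenbring proved that every finite dimensional irreducible $\fsl_n$-representation has an $\fs$-constituent of dimension at most $n$. We determine, for every $n$ and every such representation, exactly which $\fs$-constituents occur. Outside an explicit list, the smallest one has dimension $1$ or $2$, according to parity. It has dimension at most $4$ except in the defining representation and its dual. A conjecture of Pak and Panova on strict unimodality follows.

The proof combines the covariants of binary forms, branching to the orthogonal and symplectic groups, and a regular sequence in the coordinate ring of a flag variety.
\end{abstract}
\maketitle

\section{Introduction}

Write $\F_d$ for the irreducible representation of $\fsl_2(\bbC)$ with highest weight $d$. Letting $\fsl_2$ act on $V=\bbC^n$ as on $\F_{n-1}$, we obtain a \emph{principal} subalgebra $\fs\subset\fsl_n$. Let $L(\la)$ be the irreducible $\fsl_n$-representation with dominant highest weight $\la=\sum a_i\om_i$, where $L(\om_i)=\wedge^iV$. We call $j$ a \emph{type} of $L(\la)$ if $\F_j$ occurs in its restriction to $\fs$. The highest type is
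\[
N=N(\la)=\sum_i a_i\,i(n-i),
\]
and all types have the parity $\eps(\la)\in\{0,1\}$ of $N$. The lowest type will be denoted $\ell(\la)$.

Lhou and Willenbring \cite{LW} asked which types occur. Their main theorem is the inequality $\ell(\la)\leq n-1$, which makes explicit a bound of Willenbring and Zuckerman \cite{WZ}. Here we answer their question completely.

Call $\la$ \emph{binomial} if it is $a\om_1$, $a\om_{n-1}$ or $\om_k$. For these weights $L(\la)$ restricts to a symmetric power of a space of binary forms. Its types are then known, and we recall them in Proposition \ref{prop_binary}. To describe the other weights, put $i'=n-i$ and
\[
\col{i_1,\dots,i_r}=\om_{i_1}+\dots+\om_{i_r}.
\]
The dual weight $\la^*$ is obtained by replacing each $i$ by $i'$, and has the same types as $\la$. For $n\leq5$ we also write $\la=(a_1,\dots,a_{n-1})$.

\begin{thm}\label{thm_main}
Let $n\geq3$, and let $\la$ be a dominant weight which is not binomial.
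\begin{enumerate}
\item[(a)] We have $\ell(\la)=\eps(\la)$ unless $\la$ or $\la^*$ appears in Table \ref{tab_exc}. In that case $\eps(\la)=0$ and $\ell(\la)=2$.
\item[(b)] Every $j\equiv N \pmod 2$ with $\ell(\la)\leq j\leq N$ is a type of $L(\la)$, with exactly the following exceptions:
\begin{itemize}
\item $j=N-2$, when $\la$ is a multiple of a fundamental weight;
\item $j=2$, when $\la\in\{2\om_2,2\om_{n-2}\}$, when $n=4$ and $\la$ is a multiple of $\om_2$, and when $n=3$ and $a_1,a_2$ are both even.
\end{itemize}
\end{enumerate}
\end{thm}

\begin{table}[ht]
\[
\begin{array}{l|l}
n=3 & (a,b)\text{ with $a$ or $b$ odd}\\ \hline
n=4 & (a,1,0),\ (a,2,0)\text{ with }a\equiv2 \bmod 4;\quad (2,b,0);\quad (1,1,1);\\
    & (a,0,1)\text{ with }a\equiv1\bmod 4;\quad (a,0,2)\text{ with }a\equiv0\bmod 4\\ \hline
n=5 & (a,0,1,0);\quad (1,1,0,0),\ (2,1,0,0),\ (4,1,0,0),\ (1,0,0,1),\ (3,0,0,1),\\
    & (0,3,0,0),\ (0,5,0,0),\ (0,7,0,0),\ (1,0,3,0),\ (0,2,1,0)\\ \hline
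n\geq6 & \col{1,3},\ \col{1,1'},\ \col{1,1,2},\ \col{1,1,2'}\\
n\geq7\text{ odd} & \col{1,2};\quad \col{1,2'}\text{ if }n\equiv1\bmod4;\quad \col{1,1,1'}\text{ if }n\equiv3\bmod4\\ \hline
n=6 & \col{3,3},\ \col{1,1,2,2}\\
n=7 & \col{2,3},\ \col{2,4},\ \col{2,2,2}\\
n=8 & \col{3,3},\ \col{1,5}\\
n=9 & \col{2,2,2}\\
n=10 & \col{3,3}
\end{array}
\]
\caption{The exceptional weights, up to duality. For a given $n$, all applicable rows are to be used.}\label{tab_exc}
\end{table}

Together with Proposition \ref{prop_binary}, part (a) shows that only two representations are responsible for the growth of the bound in \cite{LW}.

\begin{cor}\label{cor_bound}
If $\la\neq\om_1,\om_{n-1}$, then $\ell(\la)\leq3$. Equality is possible only for binomial $\la$.
\end{cor}

The closest earlier results concern binomial weights. Their lowest types are found in \cite{LW}, and their other types are governed by the strict unimodality theorem of Pak and Panova \cite{PP}. For general weights there are asymptotic results: if $n\geq4$, then some $L(k\la)$ with $k\geq1$ has an $\fs$-invariant (see \cite{BS} and \cite[Theorem B]{ST}). A recursion for the multiplicities is given in \cite{KKSW}.

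We take from \cite{LW} the use of the branching algebra and the passage through the orthogonal and symplectic groups. The main additional ingredient is Proposition \ref{prop_regular}, which says that a copy of $\F_2$ in $\wedge^qV$ gives a regular sequence. With its help the problem reduces to a short list of coefficients of explicit polynomials.

Sections \ref{sec_notation} and \ref{sec_binary} contain the notation and the facts about binary forms. Part (a) is proved in Section \ref{sec_lowest} and part (b) in Section \ref{sec_all}. In Section \ref{sec_unimodal} we deduce a conjecture from \cite{PP}.

\section{Notation and conventions}\label{sec_notation}

\subsection{Lie theoretic setup}

For an $\fs$-module $M$, let $m_j(M)$ be the multiplicity of $\F_j$ and $\Sigma(M)$ the set of types. When $M=L(\la)$ we write $m_j(\la)$ and $\Sigma(\la)$. Sums and differences of modules are taken in the representation ring, and $M\subset M'$ means that $M$ embeds in $M'$. Put $\iv{u,v}=\{u,u+2,\dots,v\}$.

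The \emph{support} of $\la$ is $\{i:a_i>0\}$. The Young diagram of $\col{i_1,\dots,i_r}$ has columns of lengths $i_1,\dots,i_r$. We write $\Sch_\pi$ for the representation whose diagram has rows $\pi$; thus $\Sch_{42}=L\col{1,1,2,2}$.

Let $c_k$ be the dimension of the weight space of $\fs$-weight $N-2k$ in $\Sch_\pi$. The hook-content formula \cite[Theorem 7.21.2]{St} gives
\begin{equation}\label{eq_char}
\sum_k c_kx^k=\prod_{u\in\pi}\frac{1-x^{n+\operatorname{content}(u)}}{1-x^{\operatorname{hook}(u)}},
\qquad m_{N-2k}=c_k-c_{k-1}\quad(0\leq 2k\leq N).
\end{equation}

Let $X,H,Y$ be a standard basis of $\fs$, with $X$ the raising operator.

\begin{lem}\label{lem_gap}
Consecutive types of $L(\la)$ differ by at most $4$.
\end{lem}
\begin{proof}
We have $\fsl_n=\F_2+\F_4+\dots+\F_{2n-2}$, with highest weight vectors $X,X^2,\dots,X^{n-1}$. Since $[[X^2,Y],X^k]=4kX^{k+1}$, the first two summands generate $\fsl_n$. If there were a larger gap, the sum of the isotypic components below it would be stable under these two summands, by the Clebsch--Gordan rule. This contradicts irreducibility.
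\end{proof}

\subsection{A branching algebra}

Let $U$ be a maximal unipotent subgroup of $\mathrm{SL}_n$. The ring $A=\bbC[\mathrm{SL}_n]^U=\bigoplus_\la L(\la)$ is a unique factorization domain graded by dominant weights, and $\fsl_n$ acts on it by derivations.

Call a dominant weight \emph{good} if $0$ is one of its types. We say that $\la$ \emph{extends} $\mu$ if $\la-\mu$ is dominant and good. Multiplication by an invariant then gives $L(\mu)\subset L(\la)$. In particular, a weight extending a good weight is good.

\begin{lem}\label{lem_sum}
Let $\mu$ and $\nu$ be dominant weights.
\begin{enumerate}
\item[(a)] $\Sigma(\mu)+\Sigma(\nu)\subset\Sigma(\mu+\nu)$.
\item[(b)] If $\iv{u,v}\subset\Sigma(\mu)$ with $u<v$, then $\iv{u+\ell(\nu),v+N(\nu)}\subset\Sigma(\mu+\nu)$.
\item[(c)] If $\mu$ and $\nu$ have disjoint supports, and $a\in\Sigma(\mu)$ and $b\in\Sigma(\nu)$ are positive, then $a+b-2\in\Sigma(\mu+\nu)$.
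\end{enumerate}
\end{lem}
\begin{proof}
Let $f\in L(\mu)$ and $g\in L(\nu)$ be $\fs$-highest weight vectors of weights $a$ and $b$. As in \cite{LW}, their product proves (a). Part (b) follows from (a) and Lemma \ref{lem_gap}.

For (c), consider the classical Jacobian $b\,(Yf)g-a\,f(Yg)$. It has weight $a+b-2$ and is killed by $X$. Divisors of homogeneous elements are homogeneous, so $f$ and $g$ are coprime. If the Jacobian vanished, $f$ would divide $Yf$. This is impossible, since they are linearly independent and have the same degree.
\end{proof}

\section{Binary forms}\label{sec_binary}

Put $P(a,b)=\Sch^a(\F_b)$. By Hermite reciprocity $P(a,b)=P(b,a)$. We have $L(a\om_1)=P(a,n-1)$ and $L(\om_k)=P(k,n-k)$.

\subsection{Hooks and boxes}

Two further known identities follow at once from \eqref{eq_char}; see \cite{PW,GMSW}. The first is
\begin{equation}\label{eq_hook}
L(a\om_1+\om_k)=P(a,k-1)\otimes P(a+k,n-k).
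\end{equation}
For the second, let $B(a,b,c)$ be the restriction to $\fs$ of $L(c\om_a)$ when $n=a+b$. Then $B(a,b,c)$ is symmetric in $a,b,c$.

For $n=4$, the module $L(c\om_2)$ consists of the harmonic polynomials of degree $c$ on $\wedge^2V=\F_4+\F_0$. Hence
\begin{equation}\label{eq_22}
B(2,2,c)=P(4,c)+P(4,c-1).
\end{equation}

\subsection{Some initial values}

The following numbers are obtained by expanding \eqref{eq_char}. In the first table we list $m_N,m_{N-2},\dots,m_\eps$.
\begin{equation}\label{eq_lists}
\begin{array}{c|l}
P(5,6)&1,0,1,1,2,2,3,2,4,3,4,2,4,1,2,0\\
P(6,6)&1,0,1,1,2,2,4,2,5,4,6,4,7,3,6,3,4,0,3\\
B(2,3,3)&1,0,2,2,3,2,5,1,3,0\\
B(2,3,4)&1,0,2,2,4,3,7,4,8,4,6,1,4\\
B(3,3,3)&1,0,2,3,4,5,9,8,11,11,10,9,8,2
\end{array}
\end{equation}
\begin{equation}\label{eq_values}
\begin{array}{c|c|c||c|c|c||c|c|c}
n&\la&m_0&n&\la&m_0&n&\la&m_0\\ \hline
4&(6,3,0)&1&6&\col{1,1,2,2}&0&8&\col{1,1,2,2}&1\\
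5&(1,0,3,0)&0&6&\col{1,1,2,2,2}&2&8&\col{1,2,3}&5\\
5&(0,2,1,0)&0&6&\col{1,2,3}&2&8&\col{3,5}&2\\
5&7\om_2&0&7&\col{2,4}&0&9&\col{2,4}&1\\
5&9\om_2&1&7&5\om_2&2&&&
\end{array}
\end{equation}
For example, the entry for $9\om_2$ is $m_0(B(2,3,9))$. It is the coefficient of $x^{27}$ in
\[
\frac{(1-x^{10})(1-x^{11})^2(1-x^{12})^2(1-x^{13})}{(1-x^2)^2(1-x^3)^2(1-x^4)},
\]
namely $372-431+60=1$.

\begin{lem}\label{lem_six}
If $\pi$ is a partition of $6$, then $\Sch_\pi(\F_d)\subset\Sch_\pi(\F_{d+2})$.
\end{lem}
\begin{proof}
View $\F_d^{\otimes6}$ as the polynomials of degree $d$ in each of six vectors of $\bbC^2$. Multiplication by a nonzero invariant in $P(6,2)$ is injective, and commutes with $\fsl_2$ and with permutations of the vectors. Now apply Schur--Weyl duality.
\end{proof}

\subsection{Forms of arbitrary degree}

As in \cite{LW}, let
\[
E=\{(5,6),(5,10),(5,14),(6,7),(6,9),(6,11),(6,13),(7,10)\}.
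\]

\begin{prop}\label{prop_binary}
We have $P(1,b)=\F_b$ and $P(2,b)=\F_{2b}+\F_{2b-4}+\cdots$. For $3\leq a\leq b$, the types of $P(a,b)$ are the $j\equiv ab\pmod2$ with $0\leq j\leq ab$, except for $ab-2$ and the following:
\begin{itemize}
\item for $a=3$: $j=1$ if $b$ is odd, $j=2$ if $b\equiv0\bmod4$, and $j=0,4$ if $b\equiv2\bmod 4$;
\item for $a=4$: $j=2$, and also $j=6$ if $b=4$;
\item for $a\geq5$: $j=0$ if $(a,b)\in E$, and $j=2$ if $(a,b)=(6,6)$.
\end{itemize}
\end{prop}
\begin{proof}
The cases $a\leq4$ are classical \cite{GY}. The covariants of the cubic and of the quartic have generators with (degree, order) equal to
\begin{equation}\label{eq_gens}
(1,3),(2,2),(4,0),(3,3)\qquad\text{and}\qquad(1,4),(2,4),(2,0),(3,0),(3,6).
\end{equation}
In each case, the monomials in which the last generator has exponent at most one form a basis. The types and their multiplicities can be read off from this.

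For $a\geq5$ and $(a,b)\notin E\cup\{(6,6)\}$, the assertion is \cite[Theorem 6]{PP}. For $(5,6)$ and $(6,6)$, see \eqref{eq_lists}. Up to order, the other pairs in $E$ are reached from $(5,6)$ by steps $(a,6)\to(a+2,6)$ and $(a,b)\to(a,b+4)$. Both $P(2,6)$ and $P(a,4)$ have invariants, so Lemma \ref{lem_sum}(b) gives the types $\iv{2,ab-4}$. The absence of invariants for the pairs in $E$ is recorded in \cite[Section 3]{LW}.
\end{proof}

We will use this proposition without further reference. Note that a tensor product has an invariant exactly when its two factors have a common type.

\begin{lem}\label{lem_hook}
Let $\la=\col{1,k}$ with $2\leq k\leq n-1$, or $\la=a\om_1+\om_{n-1}$ with $a\geq1$. Then every $j\equiv N\pmod 2$ with $2\leq j\leq N$ is a type of $L(\la)$.
\end{lem}
\begin{proof}
By \eqref{eq_hook}, $L(\la)=\F_r\otimes P$. Here $r=k-1$ and $P=P(k+1,n-k)$ with $k\leq n-2$, or else $r=n+a-1$ and $P=P(a,n-2)$. We need a type of $P$ in $\iv{|j-r|,j+r}$, a set with at least two elements. In both cases the lowest type of $P$ is at most $j+r$, and the highest is at least $|j-r|$. Lemma \ref{lem_gap} finishes the proof.
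\end{proof}

\section{The lowest type}\label{sec_lowest}

\subsection{The Cartan--Helgason theorem and branching rules}

The subalgebra $\fs$ lies in the Lie algebra of $\K=\mathrm{SO}_n$ for odd $n$, and of $\K=\mathrm{Sp}_n$ for even $n$. For a partition $\pi$ with at most $n/2$ rows, let $[\pi]$ be the irreducible $\K$-module with highest weight $\pi$. The modules $L(\la)$ and $L(\la^*)$ are isomorphic over $\K$. We need four standard facts; see \cite{GW,HTW,LW}.

\begin{enumerate}
\item[(K1)] (Cartan--Helgason.) We have $\dim L(\la)^\K\leq1$. For odd $n$, equality holds exactly when all $a_i$ are even. For even $n$, it holds exactly when all columns have even length. In particular, these weights are good.
\item[(K2)] (Pieri.) The dimension of $\operatorname{Hom}_\K(\wedge^kV,L(\la))$ is the number of diagrams with a $\K$-invariant obtained from $\la$ by adding $k$ boxes, no two in the same row. So for odd $n$ we have $\wedge^kV\subset L(\la)$, where $k$ is the number of rows of odd length.
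\item[(K3)] (Littlewood.) If $\pi$ has at most $n/2$ rows, the multiplicity of $[\tau]$ in $\Sch_\pi$ is the sum of the Littlewood--Richardson coefficients $c^\pi_{\tau\delta}$. Here $\delta$ runs over diagrams with even rows if $n$ is odd, and with even columns if $n$ is even.
\item[(K4)] If $[\pi]\subset L(\mu)$ and $[\tau]\subset L(\nu)$ as $\K$-modules, then $[\pi+\tau]\subset L(\mu+\nu)$. This follows by multiplying highest weight vectors in $A$.
\end{enumerate}
The analogue of Lemma \ref{lem_sum}(a) also holds for $\K$: we have $\Sigma([\pi])+\Sigma([\tau])\subset\Sigma([\pi+\tau])$.

By (K3), $\Sch_{22}-[22]$ is $\Sch^2V$ for odd $n$ and $\wedge^2V$ for even $n$. Therefore \eqref{eq_22} gives
\begin{equation}\label{eq_K22}
m_0([22])=m_0(P(4,n-2))+m_0(P(4,n-3))-1\geq1\qquad(n\geq5).
\end{equation}

The next lemma is a form of Racah's seniority construction.

\begin{lem}\label{lem_sen}
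Let $n$ be odd, $i_1\geq i_2\geq\dots\geq i_r$, and $i_1+i_2<n$. Then, as $\K$-modules,
\[
L\col{i_1,i_2,i_3,\dots,i_r}\subset L\col{i_1+1,i_2+1,i_3,\dots,i_r}.
\]
\end{lem}
\begin{proof}
By skew Howe duality \cite{Ho}, the left side is the space of $\fgl_r$-highest weight vectors of weight $(i_1,\dots,i_r)$ in $\wedge(V\otimes\bbC^r)$. Let $v_k$ be an orthonormal basis of $V$. The element $\Omega=\sum_k(v_k\otimes e_1)\wedge(v_k\otimes e_2)$ is $\K$-invariant and is a $\fgl_r$-highest weight vector. So multiplication by $\Omega$ maps the left side to the right side. Since $\Omega$ is nondegenerate, multiplication by it is injective on $\wedge^i(V\otimes\bbC^2)$ for $i<n$.
\end{proof}

\subsection{Quadratic covariants}

Suppose that $2\leq q\leq n-2$ and that $L(\om_q)$ has a submodule $W\cong\F_2$. For a dominant weight $\mu=\sum a_i\om_i$, put
\[
\bar L_q(\mu)=L(\mu)\big/\,W\cdot L(\mu-\om_q),
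\]
which is understood to be $L(\mu)$ if $a_q=0$.

\begin{prop}\label{prop_regular}
If $a_{q-1}a_{q+1}=0$, then for all $s\geq0$,
\[
P(s,2)\otimes\bar L_q(\mu)\subset L(\mu+s\om_q).
\]
\end{prop}
\begin{proof}
For $I\subset\{1,\dots,n-1\}$, let $A_I\subset A$ be the sum of the $L(\la)$ with support in $I$. This is the multihomogeneous coordinate ring of a partial flag variety, and it is Cohen--Macaulay \cite{KR}. We also use the following case of Coskun's rigidity theorem \cite{Co} (see also \cite{Br}): for $2\leq q\leq n-2$, an irreducible subvariety of $\mathrm{Gr}(q,n)$ of class $\sigma_2$ or $\sigma_{1,1}$ is a Schubert variety.

Let $f_1,f_2,f_3$ be a basis of $W$, viewed as sections of $\mathcal O(1)$ on $\mathrm{Gr}(q,V^*)$. We claim that their common zero set $Z$ has codimension $3$. Since $\mathcal O(1)$ generates the Picard group, all hyperplane sections are reduced and irreducible. Hence $Z'=\{f_1=f_2=0\}$ has pure codimension $2$ and class $\sigma_1^2=\sigma_2+\sigma_{1,1}$. The class of each component is a nonnegative integral combination of Schubert classes, so there are two possibilities.

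If $Z'$ is irreducible, it is generically reduced. By the Cohen--Macaulay property, $(f_1,f_2)$ is then a prime ideal of $A_{\{q\}}$. It does not contain $f_3$, so $Z\neq Z'$.

Otherwise $Z'$ has two components, of classes $\sigma_2$ and $\sigma_{1,1}$, and both are Schubert varieties. If one of them lay in $Z$, it would be a component of $Z$, and hence stable under $\mathrm{SL}_2$. But its stabilizer in $\mathrm{SL}_n$ is a proper parabolic subgroup, whereas $\mathrm{SL}_2$ acts irreducibly on $V$. This proves the claim.

Now let $I$ consist of $q$ and the support of $\mu$. Let $p<q<r$ be consecutive elements of $I\cup\{0,n\}$. In $\operatorname{Spec}A_I$, the zero set of $L(\om_q)$ is $\operatorname{Spec}A_{I\setminus\{q\}}$. Its codimension is $1+(q-p)(r-q)$, which is at least $3$ by hypothesis. Its complement maps $\mathrm{SL}_n$-equivariantly onto the Grassmannian, so the preimage of $Z$ has codimension $3$.

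Thus the ideal $J=WA_I$ has height $3$, and $f_1,f_2,f_3$ is a regular sequence. It follows that the natural map $\Sch^s(W)\otimes A_I/J\to J^s/J^{s+1}$ is an isomorphism. Take its component of degree $\mu+s\om_q$.
\end{proof}

Call a weight \emph{rich} if both $2$ and $4$ are among its types. Since $P(s,2)=\F_{2s}+\F_{2s-4}+\cdots$, we obtain

\begin{cor}\label{cor_Q}
Assume $a_{q-1}a_{q+1}=0$.
\begin{enumerate}
\item[(a)] If $\bar L_q(\mu)$ contains $\F_2$ or $\F_4$, then $\mu+s\om_q$ is rich for all $s\geq1$.
\item[(b)] If $\bar L_q(\mu)$ contains $\F_{2t}$, then $\mu+s\om_q$ is good for $s=t,t+2,t+4,\dots$.
\end{enumerate}
In particular, if $\mu$ is rich and $a_q=0$, then $\mu+s\om_q$ is rich and good for all $s\geq1$.
\end{cor}

\subsection{The general case: odd $n$}

Here $\eps(\la)=0$, and every $2\om_i$ is good. For $n=3$ the Lie algebra of $\K$ is $\fs$, and Theorem \ref{thm_main}(a) follows from (K1) and (K2). So let $n\geq5$, and set
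\[
\cG=\{i:\om_i\text{ is good}\},\qquad \cQ=\{2,\dots,n-2\}\setminus\cG.
\]
For $q\in\cQ$ we have $\F_2\subset L(\om_q)$, so Corollary \ref{cor_Q} is available. The set $\cQ$ is stable under $i\mapsto i'$. Up to this symmetry it consists of $2$, of $3$ if $n\equiv1\bmod4$, of $5,6$ if $n=11,15,19$, and of $6,7$ if $n=13,17$.

\begin{lem}\label{lem_odd}
Let $n\geq7$ be odd and $2\leq k\leq n-1$.
\begin{enumerate}
\item[(a)] $\col{1,k}$ is good exactly when $4\leq k\leq n-3$, or $k=2'$ and $n\equiv3\bmod4$.
\item[(b)] $\col{1,1,k}$ is good and rich for $3\leq k\leq n-3$. It is not good for $k=2,2'$. For $k=1'$ it is good exactly when $n\equiv1\bmod4$.
\item[(c)] $3\om_1+\om_k$ is good for $k=2,3,2',1'$, and $4\om_1+\om_k$ is good for $k=2,2',1'$.
\item[(d)] If $2\leq i<j\leq n-2$, then $\col{i,j}$ is rich, and for $n\geq9$ it is good. For $n=7$, neither $\col{2,3}$ nor $\col{2,4}$ is good.
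\item[(e)] $[411]$ has an $\fs$-invariant. So does $[311]$ if $n\equiv1\bmod4$.
\end{enumerate}
\end{lem}
\begin{proof}
For (a)--(c), compare the two factors in \eqref{eq_hook}. In (a) the first factor is $\F_{k-1}$. In the first assertion of (b), the factors share the type $4$ if $k$ is odd and the type $6$ if $k$ is even. In (c) they share, in the order listed, the types $3,6,8,n+2$ and $4,10,n+3$.

In (d) we may assume $i+j\leq n$, by duality. Lemma \ref{lem_sen} gives $L\col{i-t,j-t}\subset L\col{i,j}$ for $0\leq t<i$. Richness therefore follows from Lemma \ref{lem_hook}, and goodness for $j-i\geq3$ follows from (a). For $j-i=2$ we reduce to $\col{2,4}$, which is settled by \eqref{eq_values} and Lemma \ref{lem_six}. For $j-i=1$ we reduce to $\col{2,3}$, and \eqref{eq_char} gives $L\col{2,3}=\F_{n-1}\otimes P(4,n-3)$.

Finally, $\Sch_{411}$ and $\Sch_{311}$ have invariants by (c) and (b). By (K3), the other $\K$-constituents of $\Sch_{411}$ occur in $\Sch_{211}+\Sch_{31}$, and those of $\Sch_{311}$ occur in $\wedge^3V+\Sch_{21}$. Under the stated hypotheses these sums have no invariants.
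\end{proof}

\begin{lem}\label{lem_seed}
Let $n\geq5$ be odd.
\begin{enumerate}
\item[(a)] $a\om_1+b\om_{n-1}$ is rich for $a,b\geq1$.
\item[(b)] Let $q\in\cQ$ and $a\geq1$. Then $a\om_1+s\om_q$ is rich for $s\geq1$. It is good for $s\geq2$, except for the weight $(1,0,3,0)$ when $n=5$.
\end{enumerate}
\end{lem}
\begin{proof}
In (a) we may assume $a,b\leq2$. Lemma \ref{lem_hook} leaves only $a=b=2$. There the module is $\Sch^2V\otimes\Sch^2V-V\otimes V$, and the assertion follows from $\F_4+\F_8\subset\Sch^2V$.

In (b), suppose first that $a$ is even, so that we may take $a=2$. Since $\F_4\subset\Sch^2V$, Corollary \ref{cor_Q} gives richness for all $s\geq1$ and goodness for even $s$. For odd $s$ and $q\neq2,2'$, use Lemma \ref{lem_odd}(b). For the other two values of $q$, \eqref{eq_hook} gives
\[
L\col{1,1,2}\supset\F_2\otimes(\F_4+\F_6),\qquad L\col{1,1,2'}\supset\F_4\otimes(\F_2+\F_6).
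\]
Each contains $\F_4$ at least twice, while $\F_2\otimes\Sch^2V$ contains it once. Hence $\F_4\subset\bar L_q\col{1,1,q}$, which settles odd $s\geq3$.

Let $a$ be odd and $n\geq7$. It suffices to show that $\bar L_q\col{1,q}$ contains $\F_2$ and $\F_4$. For $n\geq9$ this follows from Lemma \ref{lem_hook}, since $\F_2\otimes V$ contains neither. For $n=7$, the module $\F_2\otimes V$ contains one $\F_4$ and no $\F_2$. On the other hand, $L\col{1,2}=\F_1\otimes P(3,5)$ and $L\col{1,5}=\F_4\otimes P(2,6)$ each contain $\F_4$ at least twice.

Let $a$ be odd and $n=5$. Then $\F_4\subset L(a\om_1)$ gives richness, and goodness for even $s$. If $a\geq3$, then $\F_6\subset L(a\om_1)$ gives goodness for odd $s\geq3$. For $a=1$, \eqref{eq_hook} shows that $\F_4\subset\bar L_2\col{1,2}$ and $\F_8\subset\bar L_3\col{1,3}$. This leaves only $(1,0,3,0)$.
\end{proof}

By (K1), $B(a,b,c)\subset B(a,b,c+2)$ whenever $ab$ is even. With \eqref{eq_lists} and \eqref{eq_values}, this gives:
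\begin{enumerate}
\item[(B1)] for odd $c\geq b\geq3$, the module $B(2,b,c)$ has no invariant exactly when $b=3$ and $c\leq7$;
\item[(B2)] for odd $n$ and $3\leq p\leq n-3$, the module $L(2\om_p)=B(2,p,n-p)$ contains $\F_2$.
\end{enumerate}

\subsubsection{Odd $n\geq7$}

Let $\la$ be a weight which is not binomial. Write $\la=\alpha+\kappa+\gamma$, with the summands supported on $\{1,1'\}$, $\cQ$ and $\cG$ respectively.

\smallskip\noindent\emph{Case 1: $\alpha\neq0$ and $\kappa\neq0$.}
Add the terms $a_q\om_q$ of $\kappa$ to $\alpha$ one at a time, taking $q=2,2'$ first. Every other element of $\cQ$ has a neighbor in $\cG$, so the hypothesis of Corollary \ref{cor_Q} holds at each step. Once the partial sum is rich, every later partial sum is rich and good. By Lemma \ref{lem_seed}, $\la$ is therefore good unless, up to duality, $\alpha=a\om_1$ and $\kappa=\om_q$.

Let $b\in\{1,2\}$ have the parity of $a$. By Lemma \ref{lem_odd}(a),(b), we may assume that $q\in\{2,2'\}$ or $(b,q)=(1,3)$. If $\gamma=0$, then $\la$ is good for $a\geq3$ by Lemma \ref{lem_odd}(c), and the cases $a\leq2$ are decided by Lemma \ref{lem_odd}(a),(b).

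Suppose instead that $g$ lies in the support of $\gamma$. Then $b\om_1+\om_g$ is rich. By Corollary \ref{cor_Q}, $b\om_1+\om_g+\om_q$ is good, except possibly for $(q,g)=(2,3)$. It is good in that case as well. Indeed, $L\col{1,3}$ and $L(\om_2)$ both contain $[11]$, so $L\col{1,2,3}\supset[22]$ and \eqref{eq_K22} applies. Also $L\col{1,1,2,3}\supset L\col{1,1,1,2}$ by Lemma \ref{lem_sen}.

\smallskip\noindent\emph{Case 2: $\kappa=0$.}
If $a_1$ and $a_{n-1}$ are both even, then $\la$ is good. Suppose both are odd. If $\gamma\neq0$, then $\la$ extends some $\col{1,g,1'}$ with $g\in\cG$, and this weight is good because its module contains $\wedge^{n-g}V$ by (K2). If $\gamma=0$, then $\la=\col{1,1'}$, or $\la$ extends the good weight $\col{1,1,1,1'}$ or its dual.

By duality it remains to treat $a_1$ odd and $a_{n-1}$ even. By Lemma \ref{lem_odd}(a) we may assume $\gamma=c\om_3$. If $n\equiv1\bmod4$, then $c=0$ and $\la$ extends the good weight $\col{1,1',1'}$. Let $n\equiv3\bmod4$.
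\begin{itemize}
\item If $c\geq2$, then $L(\la)\supset L\col{1,3,3}\supset L\col{1,2,2}$, so $\la$ is good by Lemma \ref{lem_seed}.
\item If $c=1$, then $\la=\col{1,3}$, or $\la$ extends $\col{1,1,1,3}$ or $\col{1,3,1',1'}$. The last two are good, since their modules contain $[411]$ by (K4).
\item If $c=0$, then $\la=\col{1,1',1'}$, or $\la$ extends $\om_1+4\om_{n-1}$ or $3\om_1+2\om_{n-1}$. The first of these two is good by Lemma \ref{lem_odd}(c). The module of the second is $\Sch^3V\otimes\Sch^2V-\Sch^2V\otimes V$. It has an invariant, because $\Sch^3V$ and $\Sch^2V$ share $\F_8$, while $V\not\subset\Sch^2V$.
\end{itemize}

\smallskip\noindent\emph{Case 3: $\alpha=0$.}
Consider the $q\in\cQ$ for which $a_q$ is odd. If there are none, $\la$ is good. If there are at least two, the sum of these $\om_q$ is good by repeated use of Corollary \ref{cor_Q}, and $\la$ extends this sum. So suppose there is exactly one. By duality let $q<n/2$.

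Suppose $q\geq3$, so that $n\geq9$. If $\gamma\neq0$, then $\la$ is good by Lemma \ref{lem_odd}(d). Otherwise $\la$ extends some $\col{q,p,p}$ with $p\in\cQ$. For $q\geq5$ this weight is good because $\F_4\subset\bar L_p(\om_q)$, even when $p=q$. For $q=3$, Lemma \ref{lem_sen} and duality give $[2]\subset L(2\om_p)$. Hence $[311]\subset L\col{3,p,p}$, and Lemma \ref{lem_odd}(e) applies.

Suppose $q=2$, and write $\la=s\om_2+\mu$ with $s=a_2$ odd. If $\mu$ extends $2\om_p$ for some $3\leq p\leq n-3$, then $\la$ is good by (B2) and Corollary \ref{cor_Q}. Next, $L\col{2,2'}=\wedge^2V\otimes\wedge^2V-V\otimes V$ contains $\F_2$ with multiplicity $(n-3)/2\geq2$, while $\F_2\otimes\wedge^2V$ contains it once. So $\F_2\subset\bar L_{2'}\col{2,2'}$, and $\col{2,2',2'}$ is good.

We are left with $\mu$ a sum of distinct $\om_g$, $g\in\cG$. If $\mu=0$, then (B1) shows that $\la$ is good unless $s=3$ and $n\in\{7,9\}$. If $\mu\neq0$ and $n\geq9$, use Lemma \ref{lem_odd}(d). For $n=7$ we have $\cG=\{3,4\}$. The weight $\col{3,4}$ is rich, and $\F_6$ occurs in $L(\om_3)$ and $L(\om_4)$. Corollary \ref{cor_Q} therefore leaves only $\col{2,3}$ and $\col{2,4}$.

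\subsubsection{The case $n=5$}

Here $\cQ=\{2,3\}$. A weight with exactly three nonzero coordinates is good by Lemma \ref{lem_seed} and Corollary \ref{cor_Q}. A weight with four extends either one with three or $\col{1,3}+\col{2,4}$. The module of the latter contains $[22]$, by (K2) and (K4). The multiples of $\om_2$ are covered by (B1). It remains to treat weights with two nonzero coordinates.

Suppose that $1$ lies in the support. Since $a\om_1$ and $a\om_4$ are good for $a\geq2$, Lemma \ref{lem_seed} leaves, up to duality, only $(1,0,3,0)$ and the hooks
\begin{gather*}
L(a,1,0,0)=\F_a\otimes P(3,a+2),\qquad L(a,0,0,1)=\F_{a+4}\otimes P(3,a),\\
L(a,0,1,0)=P(2,a)\otimes P(2,a+3).
\end{gather*}
For $a\geq1$, the first lacks an invariant exactly when $a=1,2,4$, and the second exactly when $a=1,3$. The third never has one.

Lastly, let $\la=(0,b,c,0)$. If $b\equiv c\bmod2$, it is good by (K1) or Corollary \ref{cor_Q}. Otherwise we may take $b$ even and $c$ odd. We have $\F_6\subset L(2\om_2)$ by \eqref{eq_22}, and $\F_2\subset L(4\om_2)$ by \eqref{eq_lists}. So Corollary \ref{cor_Q} leaves only $(0,2,1,0)$. By \eqref{eq_values}, neither this weight nor $(1,0,3,0)$ is good.

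\medskip
For all odd $n\geq5$, the weights found not to be good are those of Table \ref{tab_exc} and their duals. Each listed weight extends $\om_2$, $\om_{2'}$ or a weight from Lemma \ref{lem_hook}, so its lowest type is $2$. This proves Theorem \ref{thm_main}(a) for odd $n$.

\subsection{The general case: even $n$}\label{subsec_even}

Let $h$ be the number of columns of odd length in $\la$, so that $\eps(\la)\equiv h\bmod2$. The module $\wedge^iV$ contains $[1^j]$ for every $j\equiv i\bmod2$ with $j\leq\min(i,i')$. Also $[11]\subset L\col{i,j}$ for distinct odd $i,j$, by (K1) and (K2). Hence (K4) gives
\[
L(\la)\supset[h]=P(h,n-1).
\]
Moreover, if $h\geq1$ and $\la$ is not binomial, one of the following holds.
\begin{enumerate}
\item[(I)] There is a column of even length, and $L(\la)\supset[h+1,1]$.
\item[(II)] There are columns of two different odd lengths, and $L(\la)\supset[h-1,1]$.
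\item[(III)] $\la=h\om_i$ with $h\geq2$, $i$ odd, and $3\leq i\leq n-3$.
\end{enumerate}
By (K3) and \eqref{eq_hook},
\begin{equation}\label{eq_r1}
[r+1,1]=\F_r\otimes P(r+2,n-2)-P(r,n-1).
\end{equation}
Since $[4]$ has an invariant, adding $4$ to the first row of $\pi$ preserves every type of $[\pi]$. In particular, $\la$ is good if $4$ divides $h$. If $h\equiv2\bmod4$, then $\F_2\subset[h]$, so it suffices to decide whether $\la$ is good.

\subsubsection{Odd $h$}

The module $P(3,n-2)$ contains $\F_0$ or $\F_2$, and $P(5,n-2)$ contains $\F_2$ or $\F_4$. So \eqref{eq_r1} contains $\F_1$ for $r=1,3$, and hence for all odd $r$. This settles (I) and (II).

In case (III) we have $n\geq6$, so $\F_1\subset[h]$ if $h\geq5$. If $h=3$, then $L(\la)$ contains $[311]=\Sch_{311}-[21]-[3]$. By \eqref{eq_hook}, $\Sch_{311}\supset\F_4\otimes(\F_3+\F_5)$ contains $\F_1$ at least twice. By \eqref{eq_gens}, $m_1([21])=1$ and $m_1([3])=0$. Thus $\ell(\la)=1$ in every case.

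\subsubsection{The case $h\equiv2\bmod4$, with $h\geq6$ and $n\geq6$}

We may assume $n\leq14$, since otherwise $[h]$ has an invariant. Then $P(6,n-1)$ has no invariant and $\F_6\subset P(8,n-2)$, so $[71]$ has an invariant. Next,
\[
m_0([51])=m_4(P(6,n-2))-m_0(P(4,n-1)).
\]
For $n=6$ this is $2-1$, by \eqref{eq_gens}. For $8\leq n\leq14$ it is at least $4-2$, because $P(6,6)\subset P(6,n-2)$. This settles (I) and (II).

In case (III), $\la$ extends $6\om_i$. The module $B(6,i,n-i)$ is also that of the weight $i\om_6$ of $\fsl_{n-i+6}$, and it has an invariant by the odd case.

\subsubsection{The case $h=2$, with $n\geq6$}

By \eqref{eq_hook}, none of $\col{1,3}$, $\col{1,1'}$, $\col{1,1,2}$, $\col{1,1,2'}$ is good, nor is $\col{1,5}$ for $n=8$. In particular, $\Sch_{31}=[31]+[2]$ and $\Sch_{211}=[211]+[11]+[2]$ have no invariants. Now (K3) gives
\[
m_0([42])=m_0(\Sch_{42}),\qquad m_0([321])=m_0(\Sch_{321})-m_0([22]).
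\]
By \eqref{eq_K22}, $m_0([22])=1,2,2$ for $n=6,8,10$. So \eqref{eq_values} and Lemma \ref{lem_six} show that $[42]$ has an invariant for $n\geq8$, and $[321]$ has one for $n=6,8,10$.

Let $i\leq j$ be the two odd column lengths, and let $e$ be the number of even columns.

\smallskip\noindent\emph{Case 1: $i<j$.}
If $e\geq1$, then $L(\la)\supset[22]$, so $\la$ is good. Let $e=0$. By (K2), $\operatorname{Hom}_\K(\wedge^2V,L(\la))$ has dimension one. Likewise, the dimension of $\operatorname{Hom}_\K(\wedge^4V,L(\la))$ is the number of true inequalities among
\[
i\geq3,\qquad j-i\geq4,\qquad n-j\geq3.
\]
At least two hold, unless $\la$ is $\col{1,3}$, its dual, or $\col{1,1'}$. In that event $n\geq8$, and $L(\la)$ contains $[1^4]=\wedge^4V-\wedge^2V$. For $n\geq10$ this has $m_0(P(4,n-4))-1\geq1$ invariants. For $n=8$ the only weight still undecided is $\col{3,5}$, which is good by \eqref{eq_values}.

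\smallskip\noindent\emph{Case 2: $3\leq i=j\leq n-3$.}
By (B1), $2\om_i$ fails to be good exactly when $n\leq10$ and $i\in\{3,3'\}$. If $n\leq10$ and $e\geq1$, then $L(\la)\supset[321]$ by (K4), so $\la$ is good.

\smallskip\noindent\emph{Case 3: $i=j=1$, up to duality.}
Let $n\geq8$. If $e\geq2$, then $L(\la)\supset[42]$. If $\la=\col{1,1,k}$ with $k$ even and $4\leq k\leq n-4$, the two factors in \eqref{eq_hook} share $\F_6$. This leaves only $\col{1,1,2}$ and $\col{1,1,2'}$.

Let $n=6$ and $e\geq2$. If there is a column of length $4$, then $L(\la)\supset[321]$, because $L\col{1,4}=V\otimes\wedge^2V-V$ contains $[111]$. Otherwise $\la=2\om_1+e\om_2$, which is good exactly when $e\geq3$, by \eqref{eq_values}.

\subsubsection{The case $h\equiv2\bmod4$, with $n=4$}

Let $\la=(a,b,c)$ with $a\geq c$, so that $h=a+c$. From \eqref{eq_char} we have
\begin{align*}
L(a,1,0)&=\F_a\otimes P(2,a+2),& L(a,2,0)&=(\F_{a+2}+\F_{a-2})\otimes P(2,a+3)\quad(a\geq2),\\
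L(a,0,1)&=\F_{a+3}\otimes P(2,a),& L(a,0,2)&=(\F_{a+6}+\F_{a+2})\otimes P(2,a),\\
L(2,b,0)&=P(2,b)\otimes P(2,b+3),& L(1,1,1)&=\F_3\otimes(\F_1+\F_5+\F_7).
\end{align*}
For the weights in Table \ref{tab_exc}, the two factors have no common type. So these weights are not good.

For $t\geq1$, put $M(p,t)=[p+t,t]=L(p,t,0)-L(p,t-1,0)$. The formulas above, with \eqref{eq_22} and \eqref{eq_values}, show that $M(4,2)$, $M(0,3)$ and $M(6,3)$ have invariants. This remains true when $p$ is increased by a multiple of $4$. By (K4),
\[
L(\la)\supset M(h-2u,t)\qquad\text{for }0\leq u\leq c\text{ and }u\leq t\leq u+b.
\]
We find an invariant with the following choices of $(u,t)$:
\begin{itemize}
\item $(0,3)$ if $c=0$, $b\geq3$ and $a\geq6$;
\item $(1,2)$ if $b,c\geq1$ and $h\geq6$;
\item $(1,3)$ if $a=c=1$ and $b\geq2$;
\item $(3,3)$ if $c\geq3$.
\end{itemize}
These cover every weight that is neither binomial nor in Table \ref{tab_exc}. The proof of Theorem \ref{thm_main}(a), and of Corollary \ref{cor_bound}, is complete.

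\section{The remaining types}\label{sec_all}

We now prove Theorem \ref{thm_main}(b). The weight space of $\fs$-weight $N-2$ is obtained by applying the negative simple root vectors to the highest weight vector. Its dimension is therefore the size of the support of $\la$. So $N-2$ is a type exactly when the support has at least two elements.

\subsection{Rectangles}

Let $L(\la)=B(a,b,c)$ with $2\leq a\leq b\leq c$. If $b=2$, the result follows from \eqref{eq_22}. These are the rectangles for which the theorem excludes $j=2$. For $B(2,3,3)$ and $B(3,3,3)$, see \eqref{eq_lists}.

Otherwise $b\geq3$ and $c\geq4$. Consider the sequence
\[
B(2,3,4),\quad B(a,3,4),\quad B(a,b,4),\quad B(a,b,c).
\]
The first term has the types $\iv{0,N-4}$, where $N$ denotes the highest type of the term in question. Suppose some term has this property. Lemma \ref{lem_sum}(b) and Corollary \ref{cor_bound} show that the next term has every type of the correct parity from $2$ to $N-4$. The second and third terms also have invariants, by part (a) of the theorem. So the argument continues to the last term.

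\subsection{Types $j\geq3$}

From now on the support of $\la$ has at least two elements.

Suppose first that $\la=\mu+\nu$, with disjoint supports and $\mu,\nu\notin\{0,\om_1,\om_{n-1}\}$. Let $u$ and $v$ be the least positive types of $\mu$ and $\nu$, with $u\geq v$. By Corollary \ref{cor_bound} and Lemma \ref{lem_gap}, $u\leq4$, and $\mu$ is good if $u=4$. The sums of a positive type of $\mu$ and a positive type of $\nu$ run from $u+v$ to $N$ in steps of at most $4$. Hence Lemma \ref{lem_sum}(a),(c) gives
\[
\iv{u+v-2,N}\subset\Sigma(\la).
\]
This includes all $j\geq3$ of the correct parity, unless $u=4$ and $v\in\{3,4\}$. In that case only $j=v$ is missing, and it occurs because $\mu$ is good.

If there is no such splitting, then up to duality $\la=\om_1+s\om_k$ with $k\geq2$. For $s=1$ or $k=n-1$, use Lemma \ref{lem_hook}. In the other cases, that lemma and part (a) of the theorem show that the types of $\col{1,k}$ run without gaps from some $t\leq2$. Lemma \ref{lem_sum}(b) gives
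\[
\iv{t+\ell((s-1)\om_k),N}\subset\Sigma(\la).
\]
This suffices unless $t=2$ and $\ell((s-1)\om_k)=3$. Then $s=2$, $n$ is even and $k$ is odd. The one missing type is supplied by $\F_3\subset[3]\subset L(\la)$.

\subsection{The type $j=2$}

Let $\eps(\la)=0$. For $n=3$ we have $\F_2=V$. By (K2), it occurs exactly when $a_1$ and $a_2$ are not both even.

\smallskip
Let $n\geq5$ be odd. We use induction on the size of the support. If there are at least three elements, choose one, $i$, which is neither the least nor the greatest. Then $\ell(a_i\om_i)\in\{0,2\}$, and $2$ is a type of $\la-a_i\om_i$. So Lemma \ref{lem_sum}(a) or (c) applies.

Suppose that $\la=s\om_i+t\om_q$ with $q\in\cQ$. If $i\in\{1,1'\}$, use Lemma \ref{lem_seed}(b). If not, $L(s\om_i)$ contains $\F_2$ or $\F_4$, and Corollary \ref{cor_Q}(a) applies.

Suppose that the two elements of the support lie outside $\cQ$. Up to duality, $\la$ is then a weight from Lemma \ref{lem_seed}(a), or extends one of $\col{1,g}$, $\col{1,1,g}$, $\col{g,k}$ with distinct $g,k\in\cG$. All of these are rich, by Lemmas \ref{lem_hook}, \ref{lem_odd} and \ref{lem_seed}.

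\smallskip
Let $n$ be even, and use the notation of Section \ref{subsec_even}. If $h\equiv2\bmod4$, then $\F_2\subset[h]$. If $h$ is a positive multiple of $4$, we are in case (I) or (II), so it suffices to find $\F_2$ in $[31]$ and $[51]$. This follows from \eqref{eq_r1}. Indeed, $P(4,n-2)\supset\F_0+\F_4$ and $m_2(P(2,n-1))=1$, while $P(6,n-2)\supset\F_4$ and $m_2(P(4,n-1))=0$.

If $h=0$, then $n\geq6$ and $\la$ extends $\col{i,k}$ for some distinct even $i,k$. Choose $\K$-embeddings $\phi$ and $\psi$ of $[11]$ into $L(\om_i)$ and $L(\om_k)$. The map
\[
\wedge^2[11]\longrightarrow L\col{i,k},\qquad x\wedge y\longmapsto\phi(x)\psi(y)-\phi(y)\psi(x),
\]
is nonzero, by unique factorization in $A$. Since $\wedge^2(\wedge^2V)=\Sch_{211}$, its source is $[211]+[2]$. Both summands contain $\F_2$. This is clear for $[2]$, and for the other summand it follows from
\[
[211]=\F_2\otimes P(4,n-3)-[11]-[2],
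\]
where the three terms contain $\F_2$ at least twice, not at all, and once. Hence $\F_2\subset L(\la)$, and Theorem \ref{thm_main} is proved. \qed

\section{A view from the theory of unimodal sequences}\label{sec_unimodal}

Up to a power of $x$, the polynomial in \eqref{eq_char} is the specialization $s_\pi(1,x,\dots,x^{n-1})$ of a Schur function. Following \cite{PP}, call it \emph{strictly unimodal} if $c_1<c_2<\dots<c_{\lfloor N/2\rfloor}$. This says exactly that $\iv{\eps,N-4}\subset\Sigma(\Sch_\pi)$. So Theorem \ref{thm_main} and Proposition \ref{prop_binary} decide strict unimodality for every $\pi$ and every $n\geq3$.

Pak and Panova conjectured that it holds whenever the Durfee square of $\pi$ is large enough \cite[\S3.5]{PP}. Columns of length $n$ contribute only a power of $x$, so they must be removed before the Durfee square is measured.

\begin{cor}
Let $\pi$ have fewer than $n$ rows and a Durfee square of side at least $5$. Then $s_\pi(1,x,\dots,x^{n-1})$ is strictly unimodal, unless $\pi$ is a rectangle with $n-1$ rows whose sides form a pair in $E\cup\{(6,6)\}$. In particular, a Durfee square of side $8$ always suffices, and $8$ cannot be replaced by $7$.
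\end{cor}
\begin{proof}
The hypothesis forces $n\geq6$ and at least five columns. For $n\geq6$, the weights in Table \ref{tab_exc}, their duals, and the weights for which Theorem \ref{thm_main}(b) excludes $j=2$ all have at most four columns. The only binomial weights satisfying the hypothesis are $a\om_{n-1}$ with $a\geq5$, and Proposition \ref{prop_binary} applies to them. The pair $(7,10)$ gives the last assertion.
\end{proof}

\end{document}
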